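\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\nmExt}{\mathsf{nmExt}}
\newcommand{\acb}{\mathsf{AdvCB}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Fold}{\mathsf{Fold}}
\newcommand{\Merge}{\mathsf{Merge}}
\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{Simpler Non-Malleable Extractors and Non-Malleable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
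We give a short, elementary proof of the main theorem of Li (STOC 2017) on
seeded non-malleable extractors. The proof also removes the
$\log\log(1/\eps)$ factor from that theorem. We obtain:

(1) An explicit seeded non-malleable extractor with error $\eps$ and seed
length $O(\log(n/\eps))$, which extracts $k/4$ bits from any source of
min-entropy $k\ge C\log(n/\eps)$.

(2) From the same core, an explicit non-malleable two-source extractor for
min-entropy $(1-\gamma)n$ with error $2^{-\Omega(n)}$, and a constant rate
non-malleable code in the two-split-state model with error $2^{-\Omega(n)}$.

These parameters were first reached by Li (FOCS 2023); our contribution is the
proof. Earlier constructions rest on alternating extraction, and the optimal
one also on sum-product estimates. Ours reads one input as an affine function
on $\F^3$, evaluates it at four points, and shortens the four values by
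polynomial evaluation. This core is analyzed by the pigeonhole principle and
two counting arguments. Apart from finite field arithmetic, the only result
that (1) uses without proof is an ordinary seeded extractor.
\end{abstract}

\section{Introduction}

A randomness extractor turns a defective source of randomness into almost
uniform bits. A non-malleable extractor does more: its output looks uniform
even to someone who has seen the output on a tampered input. We begin with the
definitions. Below, $U_m$ is a fresh uniform $m$-bit string, $|A-B|$ is
statistical distance, and $A\approx_\eps B$ means $|A-B|\le\eps$.

\begin{definition}
The \emph{min-entropy} of $X$ is $H_\infty(X)=-\log\max_x\Pr[X=x]$. An
\emph{$(n,k)$-source} is a random variable on $\zo^n$ with min-entropy at least
$k$. A function $\Ext:\zo^n\times\zo^d\to\zo^m$ is a \emph{strong
$(k,\eps)$-extractor} if $\E_{y\sim U_d}|\Ext(X,y)-U_m|\le\eps$ for every
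$(n,k)$-source $X$.
\end{definition}

\begin{definition}[\cite{DW09}]
A function $\nmExt:\zo^n\times\zo^d\to\zo^m$ is a \emph{strong seeded
$(k,\eps)$ non-malleable extractor} if for every $(n,k)$-source $X$, an
independent uniform $Y\in\zo^d$, and every $\mathcal A:\zo^d\to\zo^d$ without
fixed points,
\[
(\nmExt(X,Y),\nmExt(X,\mathcal A(Y)),Y)\approx_\eps
(U_m,\nmExt(X,\mathcal A(Y)),Y).
\]
\end{definition}

\begin{definition}[\cite{CG14}]
A function $\nmExt:\zo^n\times\zo^n\to\zo^m$ is a \emph{$(k,\eps)$
non-malleable two-source extractor} if for all independent $(n,k)$-sources
$X,Y$ and all $f,g:\zo^n\to\zo^n$, at least one of which has no fixed points,
\[
(\nmExt(X,Y),\nmExt(f(X),g(Y)))\approx_\eps(U_m,\nmExt(f(X),g(Y))).
\]
\end{definition}

\paragraph{Seeded non-malleable extractors.}
Dodis and Wichs \cite{DW09} defined these objects for use in two-round privacy
amplification. The first explicit constructions \cite{DLWZ14,CRS14,Li12} needed
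entropy rate about $1/2$. Chattopadhyay, Goyal and Li \cite{CGL16} brought the
seed length and entropy down to $O(\log^2(n/\eps))$. After a series of
improvements \cite{Coh16a,CL16,Coh16b,Coh16c}, Li proved the theorem that is
the subject of this paper.

\begin{theorem}[\cite{Li17}]\label{thm:li}
For some constant $C$, let $d=C(\log n+\log(1/\eps)\log\log(1/\eps))$. For all
$0<\eps<1$ and $d\le k\le n$ there is an explicit strong seeded $(k,\eps)$
non-malleable extractor with seed length $d$ and output length at least $k/4$.
\end{theorem}

Li later improved these bounds \cite{Li19}, and then reached the optimal seed
length $O(\log(n/\eps))$ \cite{Li23}.

\paragraph{Seedless non-malleable extractors and non-malleable codes.}
Cheraghchi and Guruswami \cite{CG14} showed that non-malleable two-source
extractors yield non-malleable codes \cite{DPW10} in the two-split-state model.
For min-entropy $(1-\gamma)n$, the extractor of \cite{Li17} has error
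$2^{-\Omega(n/\log n)}$ and gives rate $\Omega(1/\log n)$. Constant rate was
achieved in \cite{Li19,AO20}, and constant rate with exponentially small error
in \cite{Li23}. Recent work based on approximate duality \cite{DG26,Li26}
achieves small error for two sources of much lower entropy, a regime that we do
not address.

\paragraph{Correlation breakers.}
Since \cite{CGL16}, the standard plan has been to compute a short \emph{advice}
string that probably differs from its tampered version, and pass it to a
\emph{correlation breaker with advice} \cite{CGL16,Coh16a}. The difficulty lies
in the correlation breaker. The one in \cite{Li17} applies a flip-flop protocol
\cite{Coh15} to each advice bit. It then combines the results in a tree of
independence preserving mergers \cite{CS16,CL16}, fed by two look-ahead
extractors \cite{DW09}. Each of these three components is itself an alternating
extraction protocol \cite{DP07} with its own analysis. Later treatments such as
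\cite{CGL21} streamline this kind of argument but keep its structure. The
optimal correlation breaker of \cite{Li23} first reduces to advice of constant
length, using sum-product based condensers and extractors \cite{CZ14}, and then
calls a correlation breaker of the earlier kind.

\subsection{Our Results}

We construct a correlation breaker that needs none of these tools. It gives the
following theorem.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $0<\eps<1$ and all integers $n\ge2$,
$k$, $d$ with $C\log(n/\eps)\le k,d\le n$, there is an explicit strong seeded
$(k,\eps)$ non-malleable extractor $\zo^n\times\zo^d\to\zo^m$ with
$m=\lceil k/4\rceil$.
\end{theorem}

For $n\ge2$ we have $\log(n/\eps)\le6(\log n+\log(1/\eps)\log\log(1/\eps))$, so
Theorem~\ref{thm:main} contains Theorem~\ref{thm:li}. A little more work gives
stronger forms of the two-source results of \cite{Li17}.

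\begin{theorem}\label{thm:two}
There is a constant $\gamma>0$ such that for all large $n$ there is an explicit
$((1-\gamma)n,2^{-\Omega(n)})$ non-malleable two-source extractor with output
length $\Omega(n)$. A uniform preimage of any output can be sampled in
polynomial time.
\end{theorem}

\begin{corollary}\label{cor:code}
For all large $n$ there is an efficiently encodable and decodable non-malleable
code in the two-split-state model with block length $2n$, rate $\Omega(1)$ and
error $2^{-\Omega(n)}$.
\end{corollary}

We claim no new parameters. These bounds appear in \cite{Li23}, whose seeded
extractor even works for min-entropy $O(\log\log n+\log(1/\eps))$. The
applications in \cite{Li17} to privacy amplification and to independent source
extractors are black-box reductions to the two kinds of extractors above, and
we do not repeat them.

\subsection{Overview of the Constructions and Techniques}

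Let $\F$ be a field of size $q=\mathrm{poly}(n/\eps)$, so that the whole advice
is one element $\alpha\in\F$. Primes mark tampered values, and
$\alpha'\ne\alpha$. We want a function $w$ of a long, nearly uniform string
$y$, a much shorter seed, and $\alpha$, such that $w$ cannot be narrowed down
to a short list given $w'$. An inner product then makes $w$ uniform given $w'$.

\paragraph{Four points.}
Read $y$ as a vector-valued affine function on $\F^3$. A seed $t\in\F^2$ and
the advice select four points, and the values of $y$ there are our four
\emph{rows}. Values at four coplanar points satisfy a linear relation, whereas
values at four non-coplanar points determine $y$. So if an adversary can
predict each row from the corresponding tampered row, then coplanar tampered
points must come from coplanar true points. Otherwise three rows' worth of
information would nearly determine $y$.

Suppose the adversary succeeds on more than $q$ of the $q^2$ seeds. Any $q+1$
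points in a plane determine \emph{every} direction, so the adversary induces a
map $h$ on the entire projective line. Our points are chosen so that $h$
commutes with $\xi\mapsto\xi+1$ and $\xi\mapsto\omega\xi$, where $\omega$
generates $\F$, and so that $h(0)=0$ and $h(\alpha')=\alpha$. Then $h$ is the
identity and $\alpha=\alpha'$, a contradiction. The only induction takes place
inside the field, where it costs no entropy. This is why no
$\log\log(1/\eps)$ factor appears.

\paragraph{Merging the rows.}
Some row is now unpredictable from its tampered version, but the other three
tampered rows might reveal it. We therefore shorten each row by evaluating it
as a polynomial at a random point, using longer points and shorter outputs for
later rows. The tampered seeds of earlier rows are short enough to be fixed,
and the tampered outputs of later rows are short enough to be written down.

\paragraph{Sources of the ideas.}
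The closest earlier work is \cite{Li23}, from which we take the plan of
producing a constant number of rows, one of them good, and then merging them.
The advice is generated as in \cite{CGL16,Li17}, and the last step, which
lengthens the output, is as in \cite{Li17}. Independence preserving mergers are
due to \cite{CS16,CL16}. Playing geometric sequences of lengths against each
other is a familiar device; see \cite{Li12,CL16,Li19}. Turning a predictor into
a short description of the source is the reconstruction method of
\cite{Tre01,TZS06}. The fact about directions is the pigeonhole step in proofs
of the sum-product theorem \cite{BKT04}, and recovering field arithmetic from
incidences goes back to von Staudt. To our knowledge, the four-point
construction and its analysis are new.

\medskip\noindent{\bf Organization.}
After the preliminaries in Section~\ref{sec:prelim}, we construct the rows in
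Section~\ref{sec:rows}, the merger in Section~\ref{sec:merge}, and the
correlation breaker in Section~\ref{sec:cb}. Section~\ref{sec:seeded} proves
Theorem~\ref{thm:main}. Section~\ref{sec:two} proves Theorem~\ref{thm:two} and
Corollary~\ref{cor:code}, and Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and explicit means computable in deterministic
polynomial time. We identify $\zo^b$ with $\F_{2^b}=\F_2[\omega]$, where
$\omega$ is a root of an irreducible polynomial of degree $b$. Such a
polynomial can be found deterministically in time $\mathrm{poly}(b)$
\cite{Sho90}. For a string $y$ and $z\in\F_{2^\ell}$, let $\RS(y,z)$ be the
value at $z$ of the polynomial whose coefficients are the $\ell$-bit blocks of
$y$. We pad $y$ in front with zeros, and its last block is the constant term.
If $y\ne y'$ have the same length, at most $n$, then $\RS(y,z)=\RS(y',z)$ for
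at most $n$ values of $z$.

A \emph{$K$-list} is a function $\cL$ that assigns to each string a set of at
most $K$ strings. Lists occur only in the analysis and need not be efficient.

\subsection{Probability distributions}

The \emph{deficiency} of $X\in\zo^n$ is $n-H_\infty(X)$. If it is at most
$\Delta$, then $X$ lands in any set with probability at most $2^\Delta$ times
the density of the set, and every substring of $X$ has deficiency at most
$\Delta$. If two random variables are independent and we condition on a
function of one of them, then they stay independent and the distribution of the
other does not change.

\begin{lemma}[\cite{MW97}]\label{lem:cond}
Let $T$ take at most $2^a$ values. With probability at least $1-2^{-\lambda}$
over $\tau\sim T$, conditioning on $T=\tau$ lowers the min-entropy of every
random variable by at most $a+\lambda$.
\end{lemma}

\begin{proof}
This holds whenever $\Pr[T=\tau]\ge2^{-a-\lambda}$. The other values have total
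probability at most $2^{-\lambda}$.
\end{proof}

\subsection{Prerequisites from previous work}

\begin{theorem}[\cite{GUV09}]\label{thm:guv}
There is a constant $c$ such that for all $n\ge2$, $0<\delta<1/2$ and
$c\log(n/\delta)\le k\le n$, there is an explicit strong $(k,\delta)$-extractor
for $n$-bit sources with seed length at most $c\log(n/\delta)$ and output
length at least $0.9k$.
\end{theorem}

We use the inner product extractor in the following form.

\begin{lemma}[\cite{CG88}]\label{lem:ip}
Let $W,R$ be random vectors of the same length over $\F_{2^b}$. Suppose $R$ has
deficiency at most $\Delta$, and the values $w$ with $\Pr[W=w]>2^{-\kappa}$
have total probability $\eta$. Then
\[
\E_{r\sim R}|\langle W,r\rangle-U_b|\le\eta+2^{(b+\Delta-\kappa)/2}.
\]
\end{lemma}

\begin{proof}
Assume $\eta<1$, and let $W_0$ be $W$ conditioned on avoiding those values. Its
collision probability is at most $p=2^{-\kappa}/(1-\eta)$. Distinct vectors
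have the same inner product with a uniform $r$ with probability $2^{-b}$. Hence
the squared $\ell_2$ distance from $\langle W_0,r\rangle$ to $U_b$ has mean at
most $p$ for uniform $r$, and at most $2^\Delta p$ for $r\sim R$. By
Cauchy--Schwarz, the left side is at most $\eta+(1-\eta)\sqrt{2^{b+\Delta}p}$.
\end{proof}

\section{Non-Malleable Somewhere Condenser}\label{sec:rows}

Throughout Sections~\ref{sec:rows}--\ref{sec:cb}, fix an integer $b\ge4$ and
put
\[
q=2^b,\qquad \F=\F_q=\F_2[\omega],\qquad N=2^{32}b.
\]
For advice $\alpha\in\F$ and a seed $t=(u,v)\in\F^2$, define four points of
$\F^3$:
\[
P_1^\alpha(t)=(u,v,0),\quad
P_2^\alpha(t)=(u+v,v,1),\quad
P_3^\alpha(t)=(\omega u,v,1),\quad
P_4^\alpha(t)=(\alpha u+v,u,1).
\]
Four points, not necessarily distinct, are \emph{coplanar} if they are affinely
dependent.

\begin{lemma}\label{lem:geom}
Let $\alpha\ne\alpha'$, let $B\subseteq\F^2$ have more than $q$ elements, and
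let $t\mapsto t'$ be any map from $B$ to $\F^2$. Then there are
$t_1,\dots,t_4\in B$ and $j_1,\dots,j_4\in[4]$ such that the four points
$P^{\alpha'}_{j_i}(t_i')$ are coplanar and the four points
$P^\alpha_{j_i}(t_i)$ are not.
\end{lemma}

\begin{proof}
Suppose not. The \emph{direction} of a nonzero vector $(u,v)$ is
$u/v\in\F\cup\{\infty\}$. For $j=2,3,4$ we have
$P_j^\alpha(t)=(M_j^\alpha t,1)$, where $M_j^\alpha$ is an invertible linear
map. These maps act on directions by
\[
g_2^\alpha(\xi)=\xi+1,\qquad g_3^\alpha(\xi)=\omega\xi,\qquad
g_4^\alpha(\xi)=\alpha+1/\xi .
\]
For each direction $\xi$, the plane is a union of $q$ lines of direction $\xi$.
Since $|B|>q$, there are distinct $a_\xi,c_\xi\in B$ such that $a'_\xi-c'_\xi$
is zero or has direction $\xi$. Let $h(\xi)$ be the direction of $a_\xi-c_\xi$.

Fix $\xi$ and $j\in\{2,3,4\}$, and put $\zeta=g_j^{\alpha'}(\xi)$. The points
\[
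P_1^\alpha(a_\zeta),\quad P_1^\alpha(c_\zeta),\quad
P_j^\alpha(a_\xi),\quad P_j^\alpha(c_\xi)
\]
have last coordinates $0,0,1,1$. So they are coplanar exactly when
$a_\zeta-c_\zeta$ and $M_j^\alpha(a_\xi-c_\xi)$ are linearly dependent. By the
same criterion their primed versions are coplanar, because each of
$a'_\zeta-c'_\zeta$ and $M_j^{\alpha'}(a'_\xi-c'_\xi)$ is zero or has direction
$\zeta$. By our supposition the unprimed points are then coplanar too, that is,
$h(\zeta)=g_j^\alpha(h(\xi))$. Thus for all $\xi\in\F\cup\{\infty\}$,
\[
h(\xi+1)=h(\xi)+1,\qquad h(\omega\xi)=\omega h(\xi),\qquad
h(\alpha'+1/\xi)=\alpha+1/h(\xi).
\]
The first identity at $\xi=\infty$ gives $h(\infty)=\infty$. The third, at
$\xi=0$ and at $\xi=\infty$, then gives $h(0)=0$ and $h(\alpha')=\alpha$. The
set of fixed points of $h$ contains $0$ and is closed under adding $1$ and
multiplying by $\omega$. It therefore contains $\F_2[\omega]=\F$. Hence
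$\alpha=h(\alpha')=\alpha'$, a contradiction.
\end{proof}

Write $y\in\zo^{4N}$ as four vectors $y_0,\dots,y_3\in\F^{N/b}$, and identify
it with the affine function
$y(\lambda_1,\lambda_2,\lambda_3)=y_0+\lambda_1y_1+\lambda_2y_2+\lambda_3y_3$.
The rows of the condenser are
\[
\Row_j(y,\alpha,t)=y(P_j^\alpha(t))\in\zo^N,\qquad j\in[4].
\]

\begin{lemma}\label{lem:rows}
For every $2^{N/5}$-list $\cM$ there is a set $\Bad\subseteq\zo^{4N}$ of
density at most $1/q$ with the following property. Let $y\notin\Bad$, let $y'$
be arbitrary, and let $\alpha\ne\alpha'$. Then at most $q$ seeds $t$ admit a
$t'$ such that
\begin{equation}\label{eq:rows}
\Row_j(y,\alpha,t)\in\cM(\Row_j(y',\alpha',t'))\quad\text{for all }j\in[4].
\end{equation}
\end{lemma}

\begin{proof}
Put $y$ in $\Bad$ if there are non-coplanar points $p_1,\dots,p_4$, coplanar
points $p'_1,\dots,p'_4$, and some $y'$, such that $y(p_i)\in\cM(y'(p'_i))$ for
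all $i$. There are at most $q^{24}$ choices of the eight points. The values
$y'(p'_i)$ satisfy a nontrivial linear relation fixed by the points, so there
are at most $2^{3N}$ choices for them. There are then at most $2^{4N/5}$
choices of the values $y(p_i)$, and these determine $y$. So $\Bad$ has density
at most $q^{24}2^{-N/5}\le1/q$.

If more than $q$ seeds $t$ admit a $t'$ satisfying \eqref{eq:rows}, then
Lemma~\ref{lem:geom} supplies eight points showing that $y\in\Bad$.
\end{proof}

\section{Independence Preserving Merger}\label{sec:merge}

For $j\in[4]$, let $K_j$ be the field with $q^{4^j}$ elements. Cut a string
$e\in\zo^N$ into $16^j$ equal blocks $e^{(0)},e^{(1)},\dots$, and read each
block as a vector over $K_j$; this is possible since $4^jb$ divides $N/16^j$.
For $s\in K_j$ put
\[
\Fold_j(e,s)=\sum_{i<16^j}s^i e^{(i)}\in\zo^{N/16^j}.
\]
By interpolation, the values of $\Fold_j(e,\cdot)$ at any $16^j$ distinct
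points determine $e$. For four rows $\mathbf e=(e_1,\dots,e_4)$ and a seed
$s=(s_1,\dots,s_4)\in K_1\times\dots\times K_4$, which has $340b$ bits, define
\[
\Merge(\mathbf e,s)=(\Fold_1(e_1,s_1),\dots,\Fold_4(e_4,s_4)),
\]
padded with ones to length $N$.

\begin{lemma}\label{lem:merge}
For every $q^{1400}$-list $\cL$ there is a $2^{N/5}$-list $\cM$ with the
following property. If $\mathbf e,\mathbf e'$ satisfy $e_j\notin\cM(e'_j)$ for
some $j$, then
\[
\Pr_s\big[\exists s':\ \Merge(\mathbf e,s)\in\cL(\Merge(\mathbf e',s'))\big]
\le q^{-3}.
\]
\end{lemma}

\begin{proof}
Call $(s,s')$ \emph{successful} if
$\Merge(\mathbf e,s)\in\cL(\Merge(\mathbf e',s'))$. Suppose the probability
exceeds $q^{-3}$, and fix any $j$. We show that $e_j$ can be recovered from
$e'_j$ and a description of fewer than $N/5$ bits, by a decoder that depends
only on $\cL$. The lemma follows by letting $\cM(e')$ be the set of outputs of
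this decoder on $e'$, over all descriptions padded to $\lfloor N/5\rfloor$
bits.

More than $q^{4^j-3}$ values of $s_j$ occur in successful pairs. Choose one
pair for each value. The prefix $(s'_1,\dots,s'_{j-1})$ takes at most
$q^{(4^j-4)/3}$ values, and $4^j-3-(4^j-4)/3\ge j$. So we can find $16^j\le q^j$
successful pairs that share this prefix and have distinct $s_j$. The
description consists of:
\begin{itemize}
\item the number $j$ and the blocks $\Fold_i(e'_i,s'_i)$ for $i<j$, which are
the same for all these pairs (at most $2+N/15$ bits);
\item for each pair, the blocks $\Fold_i(e'_i,s'_i)$ for $i>j$ (at most
$N/(15\cdot16^j)$ bits per pair);
\item for each pair, $s_j$, $s'_j$, and the position of $\Merge(\mathbf e,s)$
in $\cL(\Merge(\mathbf e',s'))$ (at most $512b+1400b\le2^{11}b$ bits per pair).
\end{itemize}
Its length is at most $2+2N/15+2^{27}b=2+2N/15+N/32<N/5$. For each pair, the
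decoder computes the missing block $\Fold_j(e'_j,s'_j)$ from $e'_j$, assembles
$\Merge(\mathbf e',s')$, looks up $\Merge(\mathbf e,s)$, and reads off
$\Fold_j(e_j,s_j)$. It then interpolates $e_j$.
\end{proof}

\section{Correlation Breaker with Advice}\label{sec:cb}

For a seed $\sigma=(t,s)$ of $342b$ bits, let
\[
\Cond(y,\alpha,\sigma)=\Merge\big((\Row_j(y,\alpha,t))_{j\in[4]},\,s\big)
\in\F^{N/b}.
\]
For $x,y\in\zo^{4N}$, let $\sigma$ be the first $342b$ bits of $x$, and let $r$
be the next $N$ bits. The correlation breaker is
\[
\acb(x,y,\alpha)=\langle\Cond(y,\alpha,\sigma),\,r\rangle\in\F.
\]

\begin{lemma}\label{lem:cb}
Let $(X,X')$ be independent of $(Y,Y')$, and let $X$ and $Y$ have deficiency at
most $\Delta\le b$. For fixed $\alpha\ne\alpha'$, put $V=\acb(X,Y,\alpha)$ and
$V'=\acb(X',Y',\alpha')$. Then
\[
|(V,V',X,X')-(U_b,V',X,X')|\le5\cdot2^{\Delta-b}.
\]
\end{lemma}

\begin{proof}
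Let $\Sigma,R$ be the two parts of $X$ that are used, and put
$W=\Cond(Y,\alpha,\Sigma)$. Define $\Sigma',R',W'$ in the same way from
$X',Y',\alpha'$, and let $T=(\Sigma,\Sigma',W')$. Say that $w$ is \emph{heavy}
for $\tau=(\sigma,\sigma',w')$ if $\Pr[W=w\mid T=\tau]>q^{-700}$. Let $\cL(w')$
consist of all $w$ that are heavy for $(\sigma,\sigma',w')$ for some
$\sigma,\sigma'$. Then $|\cL(w')|\le q^{684+700}\le q^{1400}$. Take $\cM$ from
Lemma~\ref{lem:merge}, and then $\Bad$ from Lemma~\ref{lem:rows}.

Fix $y\notin\Bad$ and any $y'$. Call $\sigma=(t,s)$ \emph{unsafe} if
$\Cond(y,\alpha,\sigma)\in\cL(\Cond(y',\alpha',\sigma'))$ for some
$\sigma'=(t',s')$. By Lemma~\ref{lem:rows}, for all but a $1/q$ fraction of
$t$, condition \eqref{eq:rows} fails for every $t'$. For such a $t$,
Lemma~\ref{lem:merge} and a union bound over the $q^2$ values of $t'$ show that
$(t,s)$ is unsafe for at most a $1/q$ fraction of $s$. So the unsafe seeds have
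density at most $2/q$. Since $\Sigma$ is independent of $(Y,Y')$, and both
$\Sigma$ and $Y$ have deficiency at most $\Delta$,
\begin{equation}\label{eq:heavy}
\Pr[W\text{ is heavy for }T]\le\Pr[W\in\cL(W')]
\le 2^\Delta/q+2^\Delta\cdot2/q=3\cdot2^{\Delta-b}.
\end{equation}

Now condition on $T=\tau$, first on $(\Sigma,\Sigma')$ and then on $W'$, which
by then is a function of $Y'$. The pairs $(X,X')$ and $(Y,Y')$ stay
independent, $W$ is a function of $Y$, and $V'=\langle w',R'\rangle$ is a
function of $X'$. Only the conditioning on $(\Sigma,\Sigma')$ affects $R$. So
by Lemma~\ref{lem:cond}, except with probability $1/q$ over $\tau$, the
deficiency of $R$ is at most $\Delta+685b\le686b$. For such $\tau$,
Lemma~\ref{lem:ip} with $\kappa=700b$ bounds the conditional distance between
$(V,V',X,X')$ and $(U_b,V',X,X')$ by
\[
\Pr[W\text{ is heavy for }\tau\mid T=\tau]+1/q .
\]
Averaging over $\tau$ and using \eqref{eq:heavy} gives the bound
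$3\cdot2^{\Delta-b}+2/q\le5\cdot2^{\Delta-b}$.
\end{proof}

From now on, an input to $\acb$ or a seed to an extractor that is too long is
cut to its prefix of the right length. Advice that is too short is padded with
zeros.

\section{The Seeded Non-Malleable Extractor}\label{sec:seeded}

Given $n,k,d,\eps$ as in Theorem~\ref{thm:main}, we use the following
ingredients.
\begin{itemize}
\item Let $\delta=\eps/12$, and let $\ell=\lceil c\log(n/\delta)\rceil$, where
$c\ge1$ is the constant in Theorem~\ref{thm:guv}. In particular
$n2^{-\ell}\le\delta$.
\item Let $\acb$ be the correlation breaker with $b=8\ell$, so that
$N=2^{35}\ell$. Choose $C$ large enough that $k,d\ge40N$.
\item Let $\Ext:\zo^n\times\zo^\ell\to\zo^m$ be a strong
$(k/2,\delta)$-extractor from Theorem~\ref{thm:guv}, with
$m=\lceil k/4\rceil\ge4N$.
\end{itemize}
On source $X$ and seed $Y$, the extractor does the following.
\begin{enumerate}
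\item Let $Y_1$ be the first $\ell$ bits of $Y$. Let $Z$ be the first $4N$ bits
of $\Ext(X,Y_1)$, and $Z_1$ the first $\ell$ bits of $Z$.
\item Compute $\alpha=(Y_1,\RS(Y,Z_1))$ and $V=\acb(Z,Y,\alpha)$.
\item Output $O=\Ext(X,V)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The construction is explicit. Primes denote the run on $X$ and
$Y'=\mathcal A(Y)\ne Y$.

\emph{Making $Z$ uniform.} For each $a\in\zo^\ell$, couple with $X$ a uniform
string $Z^a\in\zo^{4N}$ that equals the first $4N$ bits of $\Ext(X,a)$ with the
largest possible probability. Do this so that $\hat X=(X,(Z^a)_a)$ is
independent of $Y$. In the untampered run only, replace $Z$ by $Z^{Y_1}$. As
$\Ext$ is strong, this changes the outcome with probability at most $\delta$.
We analyze the modified experiment, in which $Z$ is uniform and independent of
$Y$.

\emph{The advice.} Suppose that $\alpha=\alpha'$ and that the replacement did
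not change $Z$. Then $Y_1=Y_1'$, so $Z_1=Z_1'$, and hence
$\RS(Y,Z_1)=\RS(Y',Z_1)$. The last event has probability at most
$n2^{-\ell}\le\delta$. Thus $\Pr[\alpha=\alpha']\le2\delta$.

\emph{Breaking the correlation.} Condition on the $6\ell$-bit string
\[
T=\big(Y_1,Y_1';\ Z_1,Z_1';\ \RS(Y,Z_1),\RS(Y',Z_1')\big).
\]
Given the pairs before it, each pair is a function of $Y$ alone or of $\hat X$
alone. So $\hat X$ and $Y$ stay independent, $(Z,Z')$ is a function of
$\hat X$, and $\alpha,\alpha'$ are fixed. By Lemma~\ref{lem:cond}, except with
probability $2^{-\ell}\le\delta$, both $Z$ and $Y$ have deficiency at most
$7\ell$. When this holds and $\alpha\ne\alpha'$, Lemma~\ref{lem:cb} applies
with error $5\cdot2^{-\ell}\le5\delta$. Writing $T_1=(T,Z,Z',V')$, we get
\begin{equation}\label{eq:V}
(V,T_1)\approx_{8\delta}(U_b,T_1).
\end{equation}

\emph{The output.} Given $(T,Z,Z')$, both $V$ and $V'$ are functions of $Y$. So
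given $T_1$, the source $X$ is still independent of $Y$, and $O'=\Ext(X,V')$ is
a function of $X$. Conditioning further on $O'$ preserves the independence and
the distribution of $V$. The string $(T_1,O')$ has $14\ell+8N+m$ bits. By
Lemma~\ref{lem:cond}, except with probability $\delta$, the min-entropy of $X$
is now at least $k-15\ell-8N-m\ge k/2$. For each such fixing,
\[
|(O,Y)-(U_m,Y)|=\E_{v\sim V}|\Ext(X,v)-U_m|\le\delta+|V-U_b|.
\]
By \eqref{eq:V}, the last term averages to at most $8\delta$ over all fixings.
Hence $(O,O',Y)\approx_{10\delta}(U_m,O',Y)$. Undoing the replacement of $Z$
affects only $O$, and brings the error to $11\delta<\eps$.
\end{proof}

\section{Non-Malleable Two-Source Extractor and Non-Malleable Code}
\label{sec:two}

Let $\ell=\lfloor n/2^{40}\rfloor$, and use $\acb$ with $b=27\ell$, so that
$4N\le n/2$. On inputs $X,Y\in\zo^n$, the extractor does the following.
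\begin{enumerate}
\item Let $X_1,Y_1$ be the first $5\ell$ bits of $X,Y$, and compute
$Z=\langle X_1,Y_1\rangle$ over $\F_{2^\ell}$.
\item Compute $\alpha=(X_1,Y_1,\RS(X,Z),\RS(Y,Z))$, and output
$\acb(X,Y,\alpha)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $X,Y$ be independent with deficiency at most $\ell$, and let $X'=f(X)$ and
$Y'=g(Y)$. By Lemma~\ref{lem:ip} with $\kappa=4\ell$, we have
$(Z,X)\approx_{2^{-\ell}}(U_\ell,X)$, and likewise with $Y$ in place of $X$. If
$\alpha=\alpha'$, then $Z=Z'$, so $\RS(X,Z)=\RS(X',Z)$ and
$\RS(Y,Z)=\RS(Y',Z)$. One of $f,g$ has no fixed points, so
$\Pr[\alpha=\alpha']\le(n+1)2^{-\ell}$.

Condition on the $24\ell$ bits of $(\alpha,\alpha')$, starting with the four
prefixes, which fix $Z$ and $Z'$. The sources stay independent. Except with
probability $2^{-\ell}$, both have deficiency at most $26\ell$. By
Lemma~\ref{lem:cb}, the total error is at most $(n+7)2^{-\ell}$.

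To sample a preimage $(x,y)$ of $v$, first choose uniformly $y$, the first
$342b$ bits $\sigma$ of $x$, and a value $\theta\in\F_{2^\ell}$ for $\RS(x,z)$.
These determine $z$, $\alpha$ and $w=\Cond(y,\alpha,\sigma)$, and $w\ne0$
because of the padding in $\Merge$. Choose the next $N$ bits $r$ of $x$
uniformly subject to $\langle w,r\rangle=v$. Choose the other bits of $x$
uniformly, except for the last $\ell$, which are determined by
$\RS(x,z)=\theta$. Every preimage arises from exactly one sequence of choices.
The number of options at each stage depends neither on the earlier choices nor
on $v$. So the sample is uniform, and all outputs have equally many preimages.
\end{proof}

A randomized encoder $\mathsf{Enc}:\zo^m\to(\zo^n)^2$ and a decoder
$\mathsf{Dec}$ form a \emph{non-malleable code in the two-split-state model}
with error $\eps$ if decoding is always correct on untampered codewords and the
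following holds. For all $f,g:\zo^n\to\zo^n$ there is a random map $G$, always
either the identity or a constant, such that for every message $\mu$ and
$(X,Y)=\mathsf{Enc}(\mu)$ we have $\mathsf{Dec}(f(X),g(Y))\approx_\eps G(\mu)$.

\begin{theorem}[{\cite[Section 5]{CG14}}]\label{thm:cg}
Let $\nmExt:\zo^n\times\zo^n\to\zo^m$ be an $(n-\log(1/\eps),\eps)$
non-malleable two-source extractor. Decoding by $\nmExt$ and encoding by a
uniform preimage gives a non-malleable code in the two-split-state model with
error $O(2^m\eps)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:code}]
Keep the first $m=\lfloor\ell/2\rfloor$ output bits of the extractor above, and
apply Theorem~\ref{thm:cg} with $\eps=(n+7)2^{-\ell}$. To encode, extend the
message to $b$ bits uniformly at random and sample a preimage.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:conc}

An asymptotically optimal correlation breaker with advice needs only the
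rigidity of the projective line and some counting. Our constants are very
large, mostly because of the two geometric sequences in the merger, and we have
not tried to optimize them. Can the merger be avoided, by evaluating $y$ at a
single random point of a suitable set that depends on the advice? It would also
be interesting to handle several tampering functions directly, without the
general reduction in \cite{Li17}.

\begin{thebibliography}{DLWZ14}\small

\bibitem[AO20]{AO20} D.~Aggarwal and M.~Obremski. A constant rate non-malleable
code in the split-state model. In \emph{FOCS}, 2020.

\bibitem[BKT04]{BKT04} J.~Bourgain, N.~Katz, and T.~Tao. A sum-product estimate
in finite fields, and applications. \emph{Geom. Funct. Anal.}, 14, 2004.

\bibitem[CG88]{CG88} B.~Chor and O.~Goldreich. Unbiased bits from sources of
weak randomness and probabilistic communication complexity. \emph{SIAM J.
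Comput.}, 17(2), 1988.

\bibitem[CG14]{CG14} M.~Cheraghchi and V.~Guruswami. Non-malleable coding
against bit-wise and split-state tampering. In \emph{TCC}, 2014.
arXiv:1309.1151.

\bibitem[CGL16]{CGL16} E.~Chattopadhyay, V.~Goyal, and X.~Li. Non-malleable
extractors and codes, with their many tampered extensions. In \emph{STOC},
2016.

\bibitem[CGL21]{CGL21} E.~Chattopadhyay, J.~Goodman, and J.-J.~Liao. Affine
extractors for almost logarithmic entropy. In \emph{FOCS}, 2021.

\bibitem[CL16]{CL16} E.~Chattopadhyay and X.~Li. Explicit non-malleable
extractors, multi-source extractors and almost optimal privacy amplification
protocols. In \emph{FOCS}, 2016.

\bibitem[Coh15]{Coh15} G.~Cohen. Local correlation breakers and applications to
three-source extractors and mergers. In \emph{FOCS}, 2015.

\bibitem[Coh16a]{Coh16a} G.~Cohen. Non-malleable extractors: new tools and
improved constructions. In \emph{CCC}, 2016.

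\bibitem[Coh16b]{Coh16b} G.~Cohen. Making the most of advice: new correlation
breakers and their applications. In \emph{FOCS}, 2016.

\bibitem[Coh16c]{Coh16c} G.~Cohen. Two-source extractors for quasi-logarithmic
min-entropy and improved privacy amplification protocols. ECCC TR16-114, 2016.

\bibitem[CRS14]{CRS14} G.~Cohen, R.~Raz, and G.~Segev. Non-malleable extractors
with short seeds and applications to privacy amplification. \emph{SIAM J.
Comput.}, 43(2), 2014.

\bibitem[CS16]{CS16} G.~Cohen and L.~Schulman. Extractors for near logarithmic
min-entropy. In \emph{FOCS}, 2016.

\bibitem[CZ14]{CZ14} E.~Chattopadhyay and D.~Zuckerman. Non-malleable codes
against constant split-state tampering. In \emph{FOCS}, 2014.

\bibitem[DG26]{DG26} D.~Doron and J.~Goodman. Low-error extractors.
arXiv:2612.49346.

\bibitem[DLWZ14]{DLWZ14} Y.~Dodis, X.~Li, T.~Wooley, and D.~Zuckerman. Privacy
amplification and non-malleable extractors via character sums. \emph{SIAM J.
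Comput.}, 43(2), 2014.

\bibitem[DP07]{DP07} S.~Dziembowski and K.~Pietrzak. Intrusion-resilient secret
sharing. In \emph{FOCS}, 2007.

\bibitem[DPW10]{DPW10} S.~Dziembowski, K.~Pietrzak, and D.~Wichs. Non-malleable
codes. In \emph{ICS}, 2010.

\bibitem[DW09]{DW09} Y.~Dodis and D.~Wichs. Non-malleable extractors and
symmetric key cryptography from weak secrets. In \emph{STOC}, 2009.

\bibitem[GUV09]{GUV09} V.~Guruswami, C.~Umans, and S.~Vadhan. Unbalanced
expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM},
56(4), 2009.

\bibitem[Li12]{Li12} X.~Li. Non-malleable extractors, two-source extractors and
privacy amplification. In \emph{FOCS}, 2012.

\bibitem[Li17]{Li17} X.~Li. Improved non-malleable extractors, non-malleable
codes and independent source extractors. In \emph{STOC}, 2017.
arXiv:1608.00127.

\bibitem[Li19]{Li19} X.~Li. Non-malleable extractors and non-malleable codes:
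partially optimal constructions. In \emph{CCC}, 2019. arXiv:1804.04005.

\bibitem[Li23]{Li23} X.~Li. Two source extractors for asymptotically optimal
entropy, and (many) more. In \emph{FOCS}, 2023. arXiv:2303.06802.

\bibitem[Li26]{Li26} X.~Li. Asymptotically optimal two source extractors for
arbitrary constant entropy rate. arXiv:2611.32086.

\bibitem[MW97]{MW97} U.~Maurer and S.~Wolf. Privacy amplification secure
against active adversaries. In \emph{CRYPTO}, 1997.

\bibitem[Sho90]{Sho90} V.~Shoup. New algorithms for finding irreducible
polynomials over finite fields. \emph{Math. Comp.}, 54, 1990.

\bibitem[Tre01]{Tre01} L.~Trevisan. Extractors and pseudorandom generators.
\emph{J. ACM}, 48(4), 2001.

\bibitem[TZS06]{TZS06} A.~Ta-Shma, D.~Zuckerman, and S.~Safra. Extractors from
Reed--Muller codes. \emph{J. Comput. Syst. Sci.}, 72(5), 2006.

\end{thebibliography}
\end{document}
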